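\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\theoremstyle{plain}\newtheorem{Theorem}{Theorem}[section]\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}\newtheorem{Assumption}[Theorem]{Assumption}\newtheorem{Definition}[Theorem]{Definition}\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\hZ}{\widehat Z}\newcommand{\ue}{\underline e}\newcommand{\uu}{\underline u}
\newcommand{\fz}{\mathsf z}\newcommand{\fp}{\mathsf p}\newcommand{\fc}{\mathsf c}

\begin{document}
\title[Equilibrium with labor income]{Equilibrium with labor income and no-borrowing constraints in incomplete markets}
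\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of a Radner equilibrium in a frictionless, incomplete, continuous-time economy whose agents earn unspanned labor income and cannot borrow against it. Preferences are general utility fields, the horizon may be infinite, and no Markov or smallness assumption is made. The equilibrium is a weak one: it lives on an extension of the stochastic basis by sunspots, where the agents may also trade finitely many side bets that are orthogonal to all fundamental risk. Each marginal utility factors into a true martingale density and a nonincreasing process that moves only when wealth is zero. Sunspots and side bets disappear, and the equilibrium is unique in its class, under a pointwise monotonicity condition, and also when the market is complete and relative risk aversion is at most one.
\end{abstract}
\maketitle

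\section{Introduction}
An agent who earns a risky wage, cannot insure it, and cannot borrow against it is the basic unit of heterogeneous-agent economics. Her decision problem at given prices is well understood. He and Pag\`es \cite{HP} and El Karoui and Jeanblanc \cite{EJ} solved it in complete Brownian markets, Cuoco \cite{Cu} proved existence in incomplete ones, and Mostovyi and S\^irbu \cite{MS} built a duality theory for general semimartingale markets. This problem is a step toward a larger one, which appears in the title of \cite{HP} and is named in \cite{KZ} as a main motivation for duality with random endowment. When several such agents trade with one another, \emph{are there prices at which their plans are compatible}?

With finitely many dates and states, the theory goes back to Radner \cite{Rad}. In continuous time, Anderson and Raimondo \cite{AR} described the incomplete case as almost entirely open, and most later progress relies on exponential or other cash-invariant utilities. For these, the distribution of wealth drops out and equilibrium becomes a system of quadratic backward equations. Such systems have been solved in Markovian models \cite{Zit,XZ,WZ,ESX} and under smallness conditions \cite{CL,KXZ,HSZ}. The reduction is not available for utilities on the positive half-line, and a borrowing constraint destroys it even for exponential agents. Logarithmic and power utilities are treated in \cite{BaC,GLL}, where incompleteness comes from limited participation and not from labor income. Equilibria with liquidity constraints are studied in \cite{DS} for spanned income, and in \cite{GK,BlC} for complete markets in discrete time. As far as we know, the published literature has no continuous-time existence theorem that covers general utilities and unspanned income.

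This paper proves such a theorem, with no-borrowing constraints. The agents trade a long-lived asset, whose price and volatility are endogenous, and $d$ short-lived contracts on Brownian or Poisson risks, whose premia are endogenous. The market thus combines the annuity of \cite{WZ} with risky assets of the kind used in \cite{Zit,KXZ}. The filtration may be arbitrarily larger than that of the traded risks. Theorem \ref{thm:main} gives an equilibrium for every number $I$ of agents, for arbitrary bounded incomes that stay away from zero, and for heterogeneous random utilities.

The equilibrium is weak in two respects. First, prices may depend on \emph{sunspots} \cite{CS}, that is, on extra randomness that reveals nothing about future fundamentals. This device is familiar from \cite{DGMM} and from weak solutions of mean field games \cite{CDL}. Second, the agents may trade $I-1$ \emph{side bets} in zero net supply. These do not insure labor income: in a Brownian economy, their covariation with every underlying Brownian motion is zero. They record what remains, in the limit of discrete-time equilibria, of rapidly oscillating positions in the given contracts.

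We do not prove that the two devices can always be dropped, but Theorem \ref{thm:unique} removes both in two cases and gives uniqueness there. The first case is a monotonicity condition on a static excess demand. It yields classical equilibria in incomplete markets for nonexponential utilities, on any horizon and without Markov structure. The second is the complete market of \cite{HP}, with any number of constrained agents whose relative risk aversion is at most one.

The proof avoids quadratic equations. We split each period of a finite economy into an insurable and an uninsurable stage, as in the markets of \cite{MT}. In suitable units, wealth then takes risk only in the first stage and the multipliers only in the second. The main technical points are the following.
\begin{itemize}
\item The borrowing constraint itself forces the marginal utilities of any two agents to be {\it comparable}, with an explicit constant (Lemma \ref{lem:ratio}).
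\item Comparability implies an {\it entropy bound} for the martingale densities, so no mass is lost in the limit (Lemma \ref{lem:ui}). The estimate is a discrete relative of $BMO$ arguments as in \cite{Kaz}.
\item The dual optimizer in \cite{MS} contains a strong supermartingale, and slackness holds where wealth or its left limit vanishes. In equilibrium we obtain a {\it true martingale} and {\it exact complementary slackness}.
\end{itemize}

{\bf Organization of the paper}. Section \ref{sec:model} describes the economy. Existence and complementary slackness are proved in Section \ref{sec:exist}. Section \ref{sec:unique} treats uniqueness and the absence of sunspots.

\section{Model}\label{sec:model}
Fix $T\in(0,\infty]$ and a stochastic basis $(\Omega,\cF,\FF=(\cF_t)_{t\in[0,T)},\PP)$ satisfying the usual conditions, with $\cF_0$ trivial, $\cF=\bigvee_t\cF_t$, and $\mathbb L^1(\PP)$ separable. The \emph{clock} is a deterministic, finite, atomless measure $\kappa$ on $[0,T)$ that charges every open interval. Examples are $dt$ for $T<\infty$ and $e^{-t}dt$ for $T=\infty$. We write $\bar\kappa(t):=\kappa([t,T))$.

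The \emph{traded risks} are the components of $M=(M^1,\dots,M^d)$. They are independent, each is a standard Brownian motion or a compensated Poisson process with unit intensity, and $M_t-M_s$ is independent of $\cF_s$ for $s<t$. The \emph{uninsurable risks} are the elements of
\[
\cL:=\{L:\ L\text{ is a bounded $\FF$-martingale and $LM$ is a martingale}\}.
\]
Note that $\cL$ contains the constants.

There are one good and $I\ge2$ agents. Agent $i$ receives income at rate $e^i$ and initially owns a share $x^i\ge0$ of a long-lived asset, the \emph{tree}, with $\sum_ix^i=1$. The tree pays dividends at rate $\delta$. All rates are measured against $\kappa$.

\begin{Assumption}\label{as:e}
The processes $e^i$ and $\delta$ are optional, and there are positive constants $\ue,\underline\delta,\bar c$ such that $e^i\ge\ue$, $\delta\ge\underline\delta$, and $\sum_ie^i+\delta\le\bar c$.
\end{Assumption}

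\begin{Assumption}\label{as:U}
The utility field $U_i(t,\omega,c)$ is optional in $(t,\omega)$. In $c>0$, it is strictly concave and continuously differentiable, with $U_i(t,1)=0$ and $U_i(t,0):=U_i(t,0+)$. There are continuous, strictly decreasing functions $\uu,\bar u:(0,\infty)\to(0,\infty)$ with $\uu(0+)=\infty$ and
\[
\uu(c)\le U_i'(t,c)\le\bar u(c),\qquad c>0,\quad i=1,\dots,I.
\]
\end{Assumption}
For example, $U_i(t,c)=\beta^i_tu_i(c)$ qualifies if $u_i$ is any strictly concave, increasing $C^1$ function with $u_i(1)=0$ and $u_i'(0+)=\infty$, and $\beta^i$ is optional and bounded away from $0$ and $\infty$. We define $\underline c\in(0,\ue]$ and $\Gamma\ge1$ by
\begin{equation}\label{Gamma}
\uu(\underline c)=\bar u(\ue),\qquad \Gamma:=\frac{\bar u(\ue)}{\uu(\bar c-(I-1)\underline c)}.
\end{equation}

For $\ell\in(0,\infty)^I$, the function $\sum_iU_i(t,c^i)/\ell^i$ has a unique maximizer $\fc(t,\ell)$ among the allocations of aggregate output. Together with a number $\fp(t,\ell)>0$, it is the unique solution of
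\begin{equation}\label{static}
U_i'(t,\fc^i)=\ell^i\fp,\quad i=1,\dots,I,\qquad \sum_i\fc^i=\sum_ie^i_t+\delta_t.
\end{equation}
The \emph{excess expenditure} of agent $i$ is $\fz^i(t,\ell):=\fp(t,\ell)(\fc^i(t,\ell)-e^i_t)$. These maps are optional in $(t,\omega)$ and continuous in $\ell$. In $\ell$, $\fc$ is homogeneous of degree $0$, and $\fp$ and $\fz$ are homogeneous of degree $-1$. As $\fc^j\ge\ue$ for some $j$, we have $\fp\le\bar u(\ue)/\min_j\ell^j$.

An \emph{extension} is a stochastic basis $(\Omega\times E,\bar\cF,\bar\FF,\bar\PP)$ satisfying the usual conditions, where $E$ is Polish, $\bar\PP=\PP(d\omega)\nu(\omega,dw)$ for a kernel $\nu$, $\cF_t\subset\bar\cF_t$, and
\begin{equation}\label{imm}
\bar\E[\beta\,|\,\bar\cF_t]=\E[\beta\,|\,\cF_t],\qquad\beta\in\mathbb L^1(\cF).
\end{equation}
Equivalently, $\bar\E[\beta|\cF]$ is $\cF_t$-measurable for every $\beta\in\mathbb L^1(\bar\cF_t)$. Thus $\FF$-martingales remain martingales, and stochastic integrals are unchanged. A sunspot may occur at time $0$. We therefore open the market at $0-$, with trivial information, and integrate over $[0,t]$. Formally, we prepend an interval $[-1,0)$ on which nothing happens.

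The num\'eraire is one share of the tree with its dividends reinvested. If $P$ is the price of the good in this num\'eraire, then one share is worth
\[
B_t:=1-\int_0^tP_s\delta_s\,d\kappa_s
\]
units of the num\'eraire, or $B_t/P_t$ units of the good.

\begin{Definition}\label{def:market}
A \emph{market} on an extension is a triple $(P,S,N)$ such that:
\begin{itemize}
\item $P>0$ is optional and $\int_0^TP\delta\,d\kappa=1$;
\item $S=M+\int_0^\cdot\theta_t\,dt$ for a predictable process $\theta$;
\item $N$ is an $\mathbb R^{I-1}$-valued semimartingale with $N_{0-}=0$, and there is a strictly positive martingale $\hZ$ with $\hZ_{0-}=1$ such that
\begin{equation}\label{extr}
\hZ L,\quad\hZ LS^l,\quad\hZ LN^j,\quad\hZ S^lN^j
\end{equation}
are local martingales for all $L\in\cL$ and all $l,j$.
\end{itemize}
\end{Definition}

\begin{Remark}
The components of $S$ are the gains from the contracts on $M$, and those of $N$ are the gains from the side bets. Condition \eqref{extr} says that, under the measure with density $\hZ$, the side bets are strongly orthogonal to the traded risks and to the uninsurable ones. This is a minimal martingale measure in the sense of \cite{FS}. For every $L\in\cL$ with $L_0=1$ that is bounded away from zero, $\hZ L$ is again a martingale density for $(S,N)$, so no uninsurable risk becomes hedgeable. If $\FF$ is generated by a Brownian motion $(M,W)$, then \eqref{extr} gives $[N,M]=0$ and $[N,W]=0$.
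\end{Remark}

A pair $(H,c)$, with $H$ predictable and $(S,N)$-integrable and $c\ge0$ optional, is \emph{admissible} for agent $i$ if her wealth satisfies the no-borrowing constraint
\begin{equation}\label{wealth}
V_t:=x^i+\int_0^tH_s\,d(S,N)_s+\int_0^tP_s(e^i_s-c_s)\,d\kappa_s\ge0,\qquad t\in[0,T).
\end{equation}
She maximizes $\bar\E[\int_0^TU_i(t,c_t)d\kappa_t]$, which is set to $-\infty$ if the negative part is not integrable. This is the problem of \cite{MS} with stocks $(S,N)$, income $Pe^i$, and utility field $U_i(t,\cdot/P_t)$.

\begin{Definition}
An \emph{equilibrium} consists of a market and of optimal admissible pairs $(H^i,c^i)$, $i=1,\dots,I$, such that $\sum_iH^i=0$ and $\sum_ic^i=\sum_ie^i+\delta$. It is \emph{classical} if it is defined on the original basis and $N=0$.
\end{Definition}
In an equilibrium the wealth processes satisfy $\sum_iV^i=B$, so the market for the tree clears too. Below, $C$ denotes a positive constant that may change from line to line, and $C_t$ one that may also depend on $t<T$. Neither depends on the approximation index $n$.

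\section{Existence and complementary slackness}\label{sec:exist}
\begin{Theorem}\label{thm:main}
Let Assumptions \ref{as:e} and \ref{as:U} hold. Then there is an equilibrium on some extension. It can be chosen, together with $\hZ$, so that for every $i$:

$(i)$ There are a constant $y^i>0$, a strictly positive martingale $Z^i$, and a strictly positive, nonincreasing, adapted, c\`adl\`ag process $D^i$, with $Z^i_{0-}=D^i_{0-}=1$, such that $Z^iS$ and $Z^iN$ are local martingales and
\[
U_i'(t,c^i_t)=y^iZ^i_tD^i_tP_t,\quad(\kappa\times\bar\PP)\text{-a.e.},\qquad\int_{[0,T)}V^i_t\,dD^i_t=0.
\]

$(ii)$ With $\zeta^i:=Z^i/\hZ$, the processes $\zeta^i$ and $\zeta^iM$ are martingales. The processes $\lambda^i:=y^i\zeta^iD^i$ satisfy $\lambda^i\le\Gamma\lambda^j$ for all $j$.

$(iii)$ $C^{-1}\bar\kappa\le\lambda^i\hZ B\le C\bar\kappa$.

\noindent If $\FF$ is generated by $M$, one can arrange in addition that $Z^1=\dots=Z^I=\hZ$.
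\end{Theorem}
We call an equilibrium with properties $(i)$--$(iii)$ \emph{regular}.

\begin{Remark}\label{rem:bounds}
Put $Y^i:=U_i'(\cdot,c^i)=\lambda^i\hZ P$. Since the goods market clears, $c^j\ge e^j$ for some $j$, and $\lambda^i\le\Gamma\lambda^j$ gives
\begin{equation}\label{Ybound}
\uu(\bar c)\le Y^i\le\Gamma\bar u(\ue).
\end{equation}
Hence consumption is bounded away from zero. By $(iii)$, the price $B/P$ of the tree lies between $\bar\kappa/C$ and $C\bar\kappa$. Therefore $d\log B\le-d\kappa/(C\bar\kappa)$, that is,
\begin{equation}\label{Bdecay}
B_t\le(\bar\kappa(t)/\bar\kappa(0))^{1/C}.
\end{equation}
This argument does not use optimality or the normalization $\int_0^TP\delta\,d\kappa=1$.
\end{Remark}

We start with the deflation argument that will be used to verify optimality.

\begin{Lemma}\label{lem:defl}
Let $R$ be a semimartingale and $Z$ a strictly positive martingale such that $ZR$ is a local martingale. Let $D>0$ be nonincreasing, adapted, and c\`adl\`ag, and let $Z_{0-}=D_{0-}=1$. If $V=x+\int H\,dR-\int f\,d\kappa\ge0$, then
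\begin{equation}\label{locmart}
ZDV+\int_0^\cdot ZDf\,d\kappa+\int_0^\cdot ZV\,|dD|
\end{equation}
is a local martingale starting from $x$. If also $\bar\E\int_0^TZDf^-d\kappa<\infty$, then
\[
\bar\E\int_0^TZDf\,d\kappa+\bar\E\int_0^TZV\,|dD|\le x.
\]
\end{Lemma}
\begin{proof}
Put $F:=\int f\,d\kappa$ and $G:=\int H\,dR$. Then $G\ge F-x$ and $F$ is continuous. A stochastic integral of a local martingale that is locally bounded from below is a local martingale \cite{AS}. Applying this under the measure with density $Z$, we see that $ZG$ is a local martingale. Hence so is
\[
W:=ZV+\int Z\,dF=Z(x+G)-\int F\,dZ.
\]
Since $d(DZV)=D_-\,d(ZV)+ZV\,dD$, the process \eqref{locmart} equals $x+\int D_-\,dW$. Under the last assumption it is bounded from below by an integrable random variable, so it is a supermartingale. Let $t\uparrow T$.
\end{proof}

\subsection{Finite economies}
Let $\mathbb D$ be the set of dyadic rationals in $[0,T)$. For large $n$, put $h:=2^{-n}$ and $t_k:=kh$, and let $K$ be the largest integer with $t_K<T\wedge n$. Set $J_k:=[t_k,t_{k+1})$ for $k<K$, $J_K:=[t_K,T)$, and $\kappa_k:=\kappa(J_k)>0$. We mostly omit $n$ from the notation.

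For $k<K$, choose a finitely valued function $\eta_k$ of $\Delta_kM:=M_{t_{k+1}}-M_{t_k}$ such that $\mu_k:=\E[\Delta_kM|\eta_k]$ satisfies $\E|\Delta_kM-\mu_k|^2\le h^2$. Put $M^n_k:=\sum_{l<k}\mu_l$. Then $M^n_{r/h}\to M_r$ in $\mathbb L^2$ for $r\in\mathbb D$. By separability, we can choose finite $\sigma$-algebras $\cG_k\subset\cF_{t_k}$, with $\cG_0$ trivial, such that
\[
\cG_k\subset\cH_k:=\cG_k\vee\sigma(\eta_k)\subset\cG_{k+1}
\]
and, as $n\to\infty$,
\begin{equation}\label{filt}
\E[\beta\,|\,\cG_{r/h}]\to\beta\quad\text{in }\mathbb L^1,\qquad r\in\mathbb D,\quad\beta\in\mathbb L^1(\cF_r).
\end{equation}
If $\FF$ is generated by $M$, we take $\cG_{k+1}=\cH_k$; then \eqref{filt} follows from the convergence of $M^n$. We discard null atoms and write $\E_k:=\E[\,\cdot\,|\cG_k]$.

Each bounded optional process $f$ is replaced by $f_k:=\kappa_k^{-1}\E_k\int_{J_k}f\,d\kappa$. This defines $e^i_k$, $\delta_k$, and $U_i(k,c)$, which obey the bounds of Assumptions \ref{as:e} and \ref{as:U}. We also put $x^i_n:=(1-\frac1n)x^i+\frac1{nI}>0$.

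In the $n$-th economy, every $\cH_k$-measurable payoff can be bought at date $k$ for its conditional expectation, and the price $\pi$ of the good clears the market. Fixing asset prices and solving for spot prices is the approach of \cite{Wer}.

\begin{Lemma}\label{lem:finite}
There are $(\cG_k)$-adapted processes $\pi>0$, $c^i>0$, $\lambda^i>0$, and $v^i\ge0$, with $v^i_0=x^i_n$, $v^i_{K+1}=0$, and $v^i_{k+1}$ measurable with respect to $\cH_k$ for $k<K$, such that
\begin{gather}
U_i'(k,c^i_k)=\lambda^i_k\pi_k,\qquad\sum_ic^i_k=\sum_ie^i_k+\delta_k,\label{D1}\\
\E_k[v^i_{k+1}]+\pi_k(c^i_k-e^i_k)\kappa_k=v^i_k,\label{D2}\\
\E[\lambda^i_{k+1}|\cH_k]\le\lambda^i_k,\quad\text{with equality on }\{v^i_{k+1}>0\},\quad k<K.\label{D3}
\end{gather}
\end{Lemma}
\begin{proof}
For adapted $f,g$, write $\langle f,g\rangle:=\E\sum_kf_kg_k\kappa_k$, and consider the finite-dimensional simplex $\Sigma:=\{\pi\ge0:\langle\pi,\delta\rangle=1\}$. For $\pi\in\Sigma$, let agent $i$ maximize $\E\sum_kU_i(k,c_k)\kappa_k$ over the pairs $(c,v)$ such that $0\le c\le2\bar c$, $v$ is as in the statement, and \eqref{D2} holds with ``$\le$''.

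The feasible sets are convex and uniformly bounded, with closed graph in $\pi$. The pair $c\equiv\ue$, $v_k=2^{-k}x^i_n$ for $k\le K$, has finite utility and satisfies all budget inequalities strictly, for every $\pi$. Taking convex combinations with it shows that the feasible set is lower hemicontinuous in $\pi$. By strict concavity and the maximum theorem, the optimal consumption $c^i(\pi)$ is unique and continuous in $\pi$.

Summing the budget inequalities gives $\langle\pi,c^i(\pi)-e^i\rangle\le x^i_n$. So $\Phi(\pi):=\sum_i(c^i(\pi)-e^i)-\delta$ satisfies $\langle\pi,\Phi(\pi)\rangle\le0$. By Brouwer's theorem, applied to the projection of $\pi+\Phi(\pi)$ onto $\Sigma$, there is $\pi\in\Sigma$ with
\[
\langle\pi',\Phi(\pi)\rangle\le\langle\pi,\Phi(\pi)\rangle\le0,\qquad\pi'\in\Sigma.
\]
Thus $\Phi(\pi)\le0$, and in particular $c^i\le\bar c$.

Strict feasibility gives Lagrange multipliers $\lambda^i_k\ge0$ for the budget inequalities. Maximizing the Lagrangian over $v$ yields \eqref{D3}. Maximizing it over $c$ yields $c^i_k>0$ and $U_i'(k,c^i_k)=\lambda^i_k\pi_k$, because $\uu(0+)=\infty$ and the bound $2\bar c$ is not attained. Hence $\lambda^i>0$ and $\pi>0$. All budget inequalities therefore bind, so $\langle\pi,\Phi(\pi)\rangle=0$, and $\Phi(\pi)=0$.
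\end{proof}

The next lemma is where the borrowing constraint is used. Put $\bar v:=\sum_iv^i$ and $Y^i:=\lambda^i\pi$.

\begin{Lemma}\label{lem:ratio}
For all $i,j$ and $k\le K$, we have $\lambda^i_k\le\Gamma\lambda^j_k$, the bound \eqref{Ybound} holds, and
\begin{gather}
\lambda^i_kv^i_k=\E_k\sum_{l\ge k}Y^i_l(c^i_l-e^i_l)\kappa_l,\label{dbudget}\\
C^{-1}\bar\kappa(t_k)\le\lambda^i_k\bar v_k\le C\bar\kappa(t_k).\label{dtree}
\end{gather}
\end{Lemma}
\begin{proof}
We use backward induction on $k$. Fix an atom of $\cG_k$, and an agent $i$ whose $\lambda^i_k$ is maximal on it.

Suppose first that $v^i_{k+1}$ vanishes on the atom, as it does for $k=K$. Then $c^i_k\ge e^i_k$ by \eqref{D2}. Thus $\uu(c^j_k)\le Y^j_k\le Y^i_k\le\bar u(\ue)$, and so $c^j_k\ge\underline c$, for every $j$. By market clearing, $c^j_k\le\bar c-(I-1)\underline c$. Therefore $\lambda^i_k/\lambda^j_k=Y^i_k/Y^j_k\le\Gamma$.

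Otherwise, the atom contains an atom of $\cH_k$ on which $v^i_{k+1}>0$. There, by \eqref{D3} and the induction hypothesis,
\[
\lambda^i_k=\E[\lambda^i_{k+1}|\cH_k]\le\Gamma\,\E[\lambda^j_{k+1}|\cH_k]\le\Gamma\lambda^j_k.
\]
This proves the first claim, and \eqref{Ybound} follows as in Remark \ref{rem:bounds}.

By \eqref{D3}, $\lambda^i_k\E_k[v^j_{k+1}]\ge\E_k[\lambda^i_{k+1}v^j_{k+1}]$, with equality for $j=i$. Combining this with \eqref{D2} gives \eqref{dbudget} and
\[
\lambda^i_k\bar v_k\ge\E_k\sum_{l\ge k}Y^i_l\delta_l\kappa_l\ge C^{-1}\bar\kappa(t_k).
\]
Finally, $\lambda^i_k\bar v_k\le\Gamma\sum_j\lambda^j_kv^j_k\le C\bar\kappa(t_k)$ by \eqref{dbudget}.
\end{proof}

\subsection{Uniform integrability of the densities}
We now change to the num\'eraire of Section \ref{sec:model}. Let $B_0:=1$ and, for $k<K$,
\[
B_{k+1}:=B_k\frac{\E_k[\bar v_{k+1}]}{\bar v_k}=B_k\Big(1-\frac{\pi_k\delta_k\kappa_k}{\bar v_k}\Big)>0.
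\]
For $k\le K$, define
\begin{gather*}
\hZ_k:=\frac{\bar v_k}{B_k},\qquad P_k:=\frac{\pi_k}{\hZ_k},\qquad V^i_k:=\frac{v^i_k}{\hZ_k},\qquad\Lambda^i_k:=\lambda^i_k\hZ_k,\\
X^i_k:=V^i_k-x^i_n+\sum_{l<k}P_l(c^i_l-e^i_l)\kappa_l.
\end{gather*}
Then $\sum_iV^i_k=B_k=1-\sum_{l<k}P_l\delta_l\kappa_l$. It follows that
\begin{equation}\label{Xbound}
0\le V^i\le1,\qquad\sum_iX^i=0,\qquad|X^i|\le1+\bar c/\underline\delta.
\end{equation}
The growth factors of the two stages are
\[
q_k:=\frac{\hZ_{k+1}}{\hZ_k},\qquad\rho^i_k:=\frac{\lambda^i_{k+1}}{\E[\lambda^i_{k+1}|\cH_k]}.
\]
Here $q_k$ is $\cH_k$-measurable, $\E_k[q_k]=1$, and $\E[\rho^i_k|\cH_k]=1$. Set
\begin{gather*}
y^i:=\lambda^i_0,\qquad\zeta^i_k:=\prod_{l<k}\rho^i_l,\qquad Z^i:=\hZ\zeta^i,\qquad D^i_k:=\frac{\lambda^i_k}{y^i\zeta^i_k},\\
A_k:=-\sum_{l<k}\E_l[q_l\mu_l],\qquad S:=M^n+A.
\end{gather*}
By \eqref{D3}, $D^i$ is nonincreasing. Thus $\Lambda^i=y^iZ^iD^i$ is a supermartingale.

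\begin{Lemma}\label{lem:ui}
Fix $t<T$. For all large $n$ and for $t_k\le t$, the following hold.

$(i)$ $C_t^{-1}\le\Lambda^i_k\le C_t$.

$(ii)$ The processes $\hZ$, $\zeta^i$, $Z^i$, $\hZ X^j$, $Z^iX^j$, $\hZ S$, $Z^iS$, and $\zeta^iM^n$ are $(\cG_k)$-martingales. Their values are uniformly integrable in $n$ and $k$.

$(iii)$ $\E\sum_{l<k}h^{-1}|A_{l+1}-A_l|^2\le C_t$.

$(iv)$ If $G$ is one of $\hZ$, $\hZ X^j$, $\hZ S$, and $L\in\cL$, then $(G_kL_{t_k})$ is an $(\cF_{t_k})$-martingale.
\end{Lemma}
\begin{proof}
{\it Step 1.} By Lemma \ref{lem:ratio}, $\pi_k/\bar v_k=Y^i_k/(\lambda^i_k\bar v_k)\le C/\bar\kappa(t)$. As $\max_{t_k\le t}\kappa_k\to0$, we get $B_k\ge C_t^{-1}$ for large $n$. Since $\Lambda^iB=\lambda^i\bar v$, item $(i)$ follows from \eqref{dtree}.

Next, $\rho^i_k=\Lambda^i_{k+1}/\E[\Lambda^i_{k+1}|\cH_k]$. On each atom of $\cH_k$ there is $j$ with $v^j_{k+1}>0$, and there $q_k=\E[\Lambda^j_{k+1}|\cH_k]/\Lambda^j_k$ by \eqref{D3}. So, for $t_{k+1}\le t$, both $q_k$ and $\rho^i_k$ take values in $[C_t^{-1},C_t]$.

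{\it Step 2.} The increments of $X^j$, $S$, and $M^n$ are $\cH_k$-measurable. By \eqref{D2} and the definition of $A$,
\[
\E_k[q_k(X^j_{k+1}-X^j_k)]=0,\qquad\E_k[q_k(S_{k+1}-S_k)]=0,\qquad\E_k[\mu_k]=0.
\]
Inserting the factor $\rho^i_k$ does not change these expectations. This gives the martingale properties in $(ii)$.

For $G$ as in $(iv)$, on each atom of $\cG_k$ the increment $G_{k+1}-G_k$ is a bounded, centered function of $\eta_k$. By the representation property of $M$ in its own filtration, it is a square-integrable stochastic integral with respect to $M$ over $(t_k,t_{k+1}]$. This proves $(iv)$.

{\it Step 3.} Fix $i$, and drop it from the notation. Put
\[
\sigma_k:=\E_k[(q_k-1)^2+(\rho_k-1)^2],\qquad g_k:=\Lambda_k^{-2}.
\]
Let $\xi$ be one of $1$, $\hZ$, $\zeta$, $Z$, and let $b_k:=\xi_{k+1}/\xi_k$, which is $1$, $q_k$, $\rho_k$, or $q_k\rho_k$, respectively. As $D$ is nonincreasing,
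\[
b_kg_{k+1}\ge g_k\,b_k(q_k\rho_k)^{-2}=g_k\,q_k^{-\alpha}\rho_k^{-\gamma}\quad\text{for some }\alpha,\gamma\in\{1,2\}.
\]
The function $q^{-\alpha}\rho^{-\gamma}$ has a positive definite Hessian, so it is strongly convex on $[C_t^{-1},C_t]^2$. Since $\E_k[q_k]=\E_k[\rho_k]=1$ and $g$ is bounded from below, we obtain
\[
\E_k[\xi_{k+1}g_{k+1}]\ge\xi_kg_k+C_t^{-1}\xi_k\sigma_k.
\]
We sum over $k$ and use that $g\le C_t$ and $\E[\xi_k]=1$. The result is
\begin{equation}\label{energy}
\E\sum_{l<k}\xi_l\sigma_l\le C_t,\qquad t_k\le t.
\end{equation}
By the Cauchy--Schwarz inequality, $|A_{l+1}-A_l|^2=|\E_l[(q_l-1)\mu_l]|^2\le Ch\sigma_l$. So \eqref{energy} with $\xi=1$ gives $(iii)$.

{\it Step 4.} As $b\log b\le(b-1)^2+(b-1)$, we have $\E_l[b_l\log b_l]\le C_t\sigma_l$. By \eqref{energy},
\[
\E[\xi_k\log\xi_k]=\sum_{l<k}\E\big[\xi_l\,\E_l[b_l\log b_l]\big]\le C_t.
\]
Hence $\hZ$, $\zeta$, and $Z$ are uniformly integrable, and so are their products with the bounded process $X^j$.

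Finally, let $(\xi,R)$ be $(\hZ,S)$, $(Z,S)$, or $(\zeta,M^n)$. Under the measure with density $\xi$, the process $R$ is a martingale whose increments are the conditionally centered $\mu_l$. Thus $\E[\xi_k|R_k|^2]\le\sum_{l<k}\E[\xi_lb_l|\mu_l|^2]\le C_t$. Consequently $\E[\xi_k|R_k|1_F]\le C_t\,\E[\xi_k1_F]^{1/2}$ for every event $F$, which completes the proof of $(ii)$.
\end{proof}

\subsection{Passage to the limit}
By \eqref{dtree}, we may assume that the numbers $y^i$ converge to positive limits, denoted again by $y^i$. For $r\in\mathbb D$, let $\Xi^n_r$ be the value at the index $r/h$ of the vector
\[
\big(\hZ,A,S,(\zeta^i,D^i,V^i,X^i)_{i\le I}\big).
\]
Set $\Xi^n_r:=0$ if $r$ is not one of $t_0,\dots,t_K$. Every coordinate is bounded in $\mathbb L^1$. So $\Xi^n=(\Xi^n_r)_{r\in\mathbb D}$ is tight in the Polish space $E$, a countable product of real lines.

We use the compactness theorem for stable convergence \cite{JM}: along a subsequence, there is a kernel $\nu$ such that, with $\bar\PP=\PP(d\omega)\nu(\omega,dw)$,
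\begin{equation}\label{stable}
\E[f(\cdot,\Xi^n)]\to\bar\E[f]
\end{equation}
for every bounded measurable $f(\omega,w)$ that is continuous in $w$. By truncation, \eqref{stable} also holds when $f(\cdot,\Xi^n)$ is uniformly integrable, and Fatou's inequality holds for $f\ge0$.

Denote the coordinate process on $E$ by $\Xi^\circ$, and mark its components in the same way. Put $\Lambda^{\circ i}:=y^i\hZ^\circ\zeta^{\circ i}D^{\circ i}$. Closed conditions pass to the limit. Thus $S^\circ=M+A^\circ$ on $\mathbb D$, the processes $D^{\circ i}$ are nonincreasing, and we retain \eqref{Xbound}, Lemma \ref{lem:ui}$(i)$, and
\begin{equation}\label{limbounds}
\Lambda^{\circ i}\le\Gamma\Lambda^{\circ j},\qquad C^{-1}\bar\kappa\le\Lambda^{\circ i}\sum_jV^{\circ j}\le C\bar\kappa.
\end{equation}
Let $\bar\cF^\circ_r$ be generated by $\cF_r$ and $(\Xi^\circ_s)_{s\le r}$, and let $\bar\cF_t$ be the completion of $\bigcap_{r>t}\bar\cF^\circ_r$. From now on, letters without $\circ$ or $n$ denote right limits along $\mathbb D$, such as $\hZ_t:=\lim_{r\downarrow t}\hZ^\circ_r$, with $\hZ_{0-}:=\hZ^\circ_0$. As before, $Z^i:=\hZ\zeta^i$.

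\begin{Lemma}\label{lem:limit}
This construction is an extension. The processes $\hZ,\zeta^i,D^i,X^i,S$ exist and are c\`adl\`ag, and the first three are strictly positive. The processes in Lemma \ref{lem:ui}$(ii)$, with $M$ in place of $M^n$, and in Lemma \ref{lem:ui}$(iv)$ are $\bar\FF$-martingales. Moreover, $S=M+\int\theta\,dt$ with $\theta$ predictable and $\bar\E\int_0^t|\theta_s|^2ds<\infty$ for $t<T$.
\end{Lemma}
\begin{proof}
Fix $r<r'$ in $\mathbb D$, a bounded $\cF_r$-measurable $\beta$, and a bounded continuous function $f$ of finitely many coordinates with times at most $r$. For large $n$, the variable $f(\Xi^n)$ is $\cG_{r/h}$-measurable. So, for bounded $\cF$-measurable $\beta'$,
\[
\E[(\beta'-\E[\beta'|\cF_r])\,\beta f(\Xi^n)]=0.
\]
Letting $n\to\infty$ and then $r\downarrow t$ gives \eqref{imm}.

If $G$ is one of the processes in Lemma \ref{lem:ui}$(ii)$, then
\[
\E[(G_{r'/h}-G_{r/h})\beta f(\Xi^n)]=\E\big[(G_{r'/h}-G_{r/h})(\beta-\E_{r/h}[\beta])f(\Xi^n)\big]\to0
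\]
by \eqref{filt} and uniform integrability. For the products in Lemma \ref{lem:ui}$(iv)$, the left-hand side is zero. By \eqref{stable}, all the limits are $(\bar\cF^\circ_r)$-martingales on $\mathbb D$. Hence their right limits exist and are c\`adl\`ag $\bar\FF$-martingales. The lower bound on $\Lambda^{\circ i}$ keeps $\hZ$, $\zeta^i$, and $D^i$ away from zero on compact intervals. So $X^i=(\hZ X^i)/\hZ$ is c\`adl\`ag too.

For $r\in\mathbb D$, consider the sums $\sum_j2^m|A^\circ_{(j+1)2^{-m}}-A^\circ_{j2^{-m}}|^2$ over the dyadic intervals of order $m$ in $[0,r]$. They increase with $m$, and their expectations are at most $C_r$ by Lemma \ref{lem:ui}$(iii)$ and Fatou's inequality. They are therefore almost surely bounded. By F.~Riesz's criterion, $A^\circ$ extends to an absolutely continuous function whose derivative $\theta$ has the stated integrability. Taking the left derivative makes $\theta$ predictable.
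\end{proof}

Put $\Lambda^i:=y^iZ^iD^i$. Using \eqref{static}, we define the candidate price and consumptions by
\begin{equation}\label{cand}
P_t:=\fp(t,\Lambda_t),\qquad c^i_t:=\fc^i(t,\Lambda_t).
\end{equation}
Then $Y^i:=\Lambda^iP=U_i'(\cdot,c^i)$ satisfies \eqref{Ybound}, by \eqref{limbounds}.

\begin{Lemma}\label{lem:budget}
The right limits $V^i$ exist, and
\begin{gather}
V^i=x^i+X^i+\int_0^\cdot P(e^i-c^i)\,d\kappa,\label{cbudget}\\
\bar\E\int_0^TY^i(c^i-e^i)\,d\kappa=y^ix^i.\label{cslack}
\end{gather}
\end{Lemma}
\begin{proof}
{\it Step 1.} We regard the data of the $n$-th economy as step processes, constant on each $J_k$. The discretization $f\mapsto(f_k)$ is a contraction in $\mathbb L^1(\kappa\times\PP)$. By \eqref{filt}, it converges to the identity on the processes $\beta1_{[r,r')}$, where $r<r'$ are in $\mathbb D$ and $\beta$ is bounded and $\cF_r$-measurable. These span a dense subspace of the optional processes, because $\kappa$ is deterministic and atomless.

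So, along a subsequence and for almost every $(t,\omega)$, the discretized $e^i$, $\delta$, and $U_i'(\cdot,c)$ converge, for all rational $c>0$. By monotonicity, the convergence of $U_i'$ is locally uniform in $c$. Let $\fp_n,\fc_n,\fz_n$ solve \eqref{static} for the discretized data. If $\ell_n\to\ell\in(0,\infty)^I$, then $\fp_n(t,\ell_n)$ is bounded, $\fc_n(t,\ell_n)$ stays away from zero, and every limit point solves \eqref{static}. Hence $\fz_n\to\fz$ locally uniformly in $\ell$, almost everywhere.

{\it Step 2.} Fix $r\in\mathbb D$, and let $\Lambda^n$ be the step process of the $n$-th economy. For $s<r$, let $s^m$ be the smallest multiple of $2^{-m}$ greater than $s$, with $m$ large. If $G$ is a supermartingale with values in $[0,C_r]$ and $s<s'$, then
\[
\E(G_{s'}-G_s)^2\le\varphi(s')-\varphi(s),\qquad\varphi(s):=\E[G_s^2-2C_rG_s].
\]
In particular, $\varphi$ is nondecreasing. Applying this to the components of $\Lambda^n$ gives, for large $n\ge m$,
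\[
\E\int_0^r|\Lambda^n_{s^m}-\Lambda^n_s|^2d\kappa_s\le C_r\max_j\kappa\big([j2^{-m},(j+1)2^{-m})\big).
\]
The right-hand side tends to zero as $m\to\infty$.

Let $F$ be $\fz^i$ or $\ell^i\fz^i$, and let $F_n$ be its discretized version. On $[0,r]$, the process $\Lambda^n$ stays in a fixed compact box, on which $F$ and $F_n$ are uniformly bounded and $F(s,\cdot)$ is uniformly continuous. By Step 1 and dominated convergence,
\begin{equation}\label{riemann}
\lim_{m\to\infty}\limsup_{n\to\infty}\E\int_0^r|F_n(s,\Lambda^n_s)-F(s,\Lambda^n_{s^m})|\,d\kappa_s=0.
\end{equation}
The integral $\int_0^rF(s,\Lambda^n_{s^m})d\kappa_s$ is a continuous function of finitely many coordinates of $\Xi^n$ and of the convergent numbers $y^i$, so \eqref{stable} applies to it. Also, $\Lambda^\circ_{s^m}\to\Lambda_s$ as $m\to\infty$.

{\it Step 3.} By \eqref{D1} and the definition of $X^i$, in the $n$-th economy
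\[
V^i_{r/h}-x^i_n-X^i_{r/h}+\int_0^r\fz^i_n(s,\Lambda^n_s)\,d\kappa_s=0.
\]
Replace the integrand by $\fz^i(s,\Lambda^n_{s^m})$, take the expected absolute value, and let $n\to\infty$ and then $m\to\infty$. By Step 2, $V^{\circ i}_r=x^i+X^{\circ i}_r-\int_0^r\fz^i(s,\Lambda_s)d\kappa_s$. Taking right limits gives \eqref{cbudget}.

Similarly, by \eqref{dbudget} and \eqref{dtree}, the expectation $\E\int_0^r\Lambda^{n,i}_s\fz^i_n(s,\Lambda^n_s)d\kappa_s$ is within $C\bar\kappa(r)$ of $\lambda^i_0x^i_n$. Hence
\[
\Big|\bar\E\int_0^rY^i(c^i-e^i)\,d\kappa-y^ix^i\Big|\le C\bar\kappa(r),
\]
and \eqref{cslack} follows as $r\uparrow T$.
\end{proof}

\subsection{Side bets and optimality}
\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step 1: the price of the good.} By \eqref{cand}, the goods market clears. Summing \eqref{cbudget} over $i$ gives $\sum_iV^i=B$. So items $(ii)$ and $(iii)$ follow from \eqref{limbounds} and Lemma \ref{lem:limit}. By \eqref{Bdecay}, $\int_0^TP\delta\,d\kappa=1$.

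{\it Step 2: the side bets.} We work on each $[0,t]$ under the measure with density $\hZ$. There $X^j$ is a bounded martingale, and the $S^l$ are martingales with bounded jumps and $[S^l,S^{l'}]=0$ for $l\ne l'$. Take the Galtchouk--Kunita--Watanabe decomposition
\[
X^j=\int\phi^j\,dS+N^j,\qquad\phi^{j,l}:=\frac{d\langle X^j,S^l\rangle}{d\langle S^l\rangle},
\]
in which $N^j$ is strongly orthogonal to $S$. It is consistent in $t$. By linearity, $\sum_j\phi^j=0$ and $\sum_jN^j=0$.

If $M^l$ is a compensated Poisson process, then $[X^j,S^l]=\int\Delta X^j\,d[S^l]$ and $|\Delta X^j|=|\Delta V^j|\le1$, so $|\phi^{j,l}|\le1$. Hence $N^j$ has bounded jumps. Under any locally equivalent measure for which $X^j$ and $S$ are martingales, $N^j$ is then a locally bounded $\sigma$-martingale, and thus a local martingale. By Lemma \ref{lem:limit}, this applies to the density $Z^i$. It also applies to $\hZ L/L_0$ for $L\in\cL$ with $L\ge1$, and such $L$ span $\cL$. With $N:=(N^1,\dots,N^{I-1})$, we have verified \eqref{extr}, so $(P,S,N)$ is a market. Moreover, $Z^iN$ is a local martingale.

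Agent $j<I$ holds $\phi^j$ in $S$ and one unit of $N^j$, and agent $I$ holds minus the sum of these positions. These strategies $H^i$ sum to zero and have gains $X^i$. By \eqref{cbudget}, $(H^i,c^i)$ is admissible with wealth $V^i$.

{\it Step 3: optimality and slackness.} Let $(H,c)$ be admissible for agent $i$, with wealth $V$. Apply Lemma \ref{lem:defl} with $R=(S,N)$ and $f=P(c-e^i)$. The integrability condition holds since $Y^ie^i$ is bounded. Together with \eqref{cslack}, this gives
\[
\bar\E\int_0^TY^i(c-c^i)\,d\kappa+y^i\,\bar\E\int_0^TZ^iV\,|dD^i|\le0.
\]
By concavity, $U_i(t,c_t)\le U_i(t,c^i_t)+Y^i_t(c_t-c^i_t)$, and $U_i(t,c^i_t)$ is bounded. So $(H^i,c^i)$ is optimal. Taking $(H,c)=(H^i,c^i)$ shows that $\int V^i\,dD^i=0$, which completes the proof of $(i)$.

Finally, if $\FF$ is generated by $M$, we chose $\cG_{k+1}=\cH_k$. Then $\rho^i_k=1$ in every finite economy, and $\zeta^i\equiv1$ in the limit.
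\end{proof}

\section{Uniqueness and the absence of sunspots}\label{sec:unique}
Let $\mathcal C:=\{\ell\in(0,\infty)^I:\ell^i\le\Gamma\ell^j\text{ for all }i,j\}$. We consider two conditions.

\smallskip
\noindent{\bf (mon)} There are constants $a_i>0$ such that, for almost every $(t,\omega)$ and all distinct $\ell,\ell'\in\mathcal C$,
\[
\sum_ia_i(\ell^i-\ell'^i)\big(\fz^i(t,\ell)-\fz^i(t,\ell')\big)<0.
\]

\noindent{\bf (sub)} The filtration $\FF$ is generated by $M$, and $c\mapsto cU_i'(t,c)$ is nondecreasing for every $i$.
\smallskip

For smooth utilities, the second part of (sub) means that relative risk aversion is at most one.

\begin{Theorem}\label{thm:unique}
Let Assumptions \ref{as:e} and \ref{as:U} hold, together with {\rm(mon)} or {\rm(sub)}. Then a classical equilibrium exists.

Under {\rm(mon)}, every regular equilibrium, on any extension, has the same processes $P$, $S$, $c^i$, and $V^i$ as this classical one, up to null sets. Under {\rm(sub)}, the same holds for every regular equilibrium with $Z^1=\dots=Z^I=\hZ$, and in particular for every regular equilibrium on the original basis.
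\end{Theorem}

We compare two equilibria that are conditionally independent given $\cF$, in the manner of Yamada and Watanabe. Under (mon) the comparison is the usual one for monotone variational inequalities. Under (sub) it rests on gross substitution, which is used for uniqueness in discrete time in \cite{BlC}. For a regular equilibrium, set
\[
v^i:=\hZ V^i,\qquad\pi:=\hZ P=\fp(\cdot,\lambda),\qquad z^i:=\pi(c^i-e^i)=\fz^i(\cdot,\lambda).
\]
The last two identities follow from Theorem \ref{thm:main}$(i)$ and \eqref{static}. Let $X^i$ again denote the gains of agent $i$ from trading in $(S,N)$.

\begin{Lemma}\label{lem:reg}
In a regular equilibrium, put $G^i:=v^i+\int_0^\cdot z^i\,d\kappa$. For every $L\in\cL$, the processes $\hZ L$, $\hZ X^iL$, and $G^iL$ are martingales. Moreover, $\bar\E\int_0^T\pi\,d\kappa<\infty$ and
\begin{equation}\label{regid}
v^i_t=\bar\E\Big[\int_t^Tz^i\,d\kappa\,\Big|\,\bar\cF_t\Big],\qquad\bar\E\int_0^T\lambda^iz^i\,d\kappa=y^ix^i.
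\end{equation}
\end{Lemma}
\begin{proof}
We may assume that $L\ge1$. As $L$ is bounded, $\hZ L$ is a true martingale. The continuous process $F:=\int P(c^i-e^i)d\kappa$ has total variation at most $\bar c/\underline\delta$, so $X^i=V^i+F-x^i$ is bounded. By \eqref{extr}, it is a bounded $\sigma$-martingale, hence a martingale, under the density $\hZ L/L_0$. Also $\bar\E\int_0^t\pi\,d\kappa=\bar\E[\hZ_t\int_0^tP\,d\kappa]\le1/\underline\delta$. Therefore each of the three terms in
\[
G^iL=\hZ L(x^i+X^i)-\Big(\hZ LF-\int\hZ L\,dF\Big)+\Big(L\int\hZ\,dF-\int L\hZ\,dF\Big)
\]
is a martingale.

By \eqref{Bdecay}, $\bar\E[v^i_t]\to0$ as $t\uparrow T$, which gives the first identity in \eqref{regid}. By Lemma \ref{lem:defl} and complementary slackness, $\lambda^iv^i+\int\lambda^iz^i\,d\kappa$ is a local martingale starting from $y^ix^i$. It is bounded, and $\lambda^iv^i\le C\bar\kappa$. This gives the second identity.
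\end{proof}

\begin{Lemma}\label{lem:rep}
If $G$ is an $\FF$-martingale such that $GL$ is a martingale for all $L\in\cL$, then $G-G_0$ is a stochastic integral with respect to $M$.
\end{Lemma}
\begin{proof}
This is the standard duality argument; see \cite[Chapter IV]{Jac}. After stopping, $G-G_0$ belongs to the Hardy space $\mathbf H^1$, in which the integrals with respect to $M$ form a closed subspace. A $BMO$ martingale $L$ that annihilates this subspace is locally bounded and strongly orthogonal to $M$, so it is locally in $\cL$. Hence $[G-G_0,L]$ is a local martingale. It has integrable variation by Fefferman's inequality, and so has mean zero. The Hahn--Banach theorem gives the claim.
\end{proof}

Now take two regular equilibria, and mark the objects of the second by primes. Realize them together under $\widetilde\PP:=\PP(d\omega)\nu(\omega,dw)\nu'(\omega,dw')$.

\begin{Lemma}\label{lem:mon}
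Under {\rm(mon)}, $\lambda=\lambda'$, $(\kappa\times\widetilde\PP)$-a.e.
\end{Lemma}
\begin{proof}
Let $\tilde\pi$, $\tilde z^j$, and $\tilde G^j$ be the $\FF$-optional projections of $\pi'$, $z'^j$, and $G'^j$. By \eqref{imm}, they are the conditional expectations given $\cF$. By Lemmas \ref{lem:reg} and \ref{lem:rep}, $\tilde G^j=x^j+\int\phi^j\,dM$ for some $\phi^j$. Moreover,
\[
\tilde G^j-\int\tilde z^j\,d\kappa=\bar\E'[v'^j|\cF]\ge0.
\]
We use Lemma \ref{lem:defl} on the first extension, with $R=M$, $Z=\zeta^i$, and $D=D^i$.

Applied to the sum over $j$, for which $f=\tilde\pi\delta\ge0$, it gives $\widetilde\E\int\lambda^i\pi'\delta\,d\kappa\le y^i$. As $|z'^i|\le\bar c\,\pi'$, the product $\lambda^iz'^i$ is integrable. Applied to $j=i$, it then gives
\[
\widetilde\E\int_0^T\lambda^iz'^i\,d\kappa=\bar\E\int_0^T\lambda^i\tilde z^i\,d\kappa\le y^ix^i=\widetilde\E\int_0^T\lambda^iz^i\,d\kappa,
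\]
where the last step is \eqref{regid}. Adding the symmetric inequality, we get
\[
\widetilde\E\int_0^T(\lambda^i-\lambda'^i)(z^i-z'^i)\,d\kappa\ge0,\qquad i=1,\dots,I.
\]
Since $\lambda$ and $\lambda'$ take values in $\mathcal C$, the claim follows from (mon).
\end{proof}

\begin{Lemma}\label{lem:sub}
Under {\rm(sub)}, if $\zeta^i\equiv\zeta'^i\equiv1$ for all $i$, then $\lambda=\lambda'$, $(\kappa\times\widetilde\PP)$-a.e.
\end{Lemma}
\begin{proof}
{\it Step 1.} Fix $(t,\omega)$, and let $\ell,\ell'$ be such that $J:=\{i:\ell^i<\ell'^i\}$ is nonempty. We claim that
\begin{equation}\label{gs}
\sum_{i\in J}\big(\fz^i(t,\ell)-\fz^i(t,\ell')\big)>0.
\end{equation}
Use primes for the values at $\ell'$, and note that $\fp\fc^i=\fc^iU_i'(t,\fc^i)/\ell^i$.

If $\fp\le\fp'$, then for $i\in J$ we have $\fc^i>\fc'^i$ by \eqref{static}. Hence $\fp\fc^i>\fp'\fc'^i$ and $\fz^i>\fz'^i$. If $\fp>\fp'$, then for $i\notin J$ we have $\fc^i<\fc'^i$. Hence $\fp\fc^i\le\fp'\fc'^i$ and $\fz^i\le\fz'^i$, while $\sum_i(\fz^i-\fz'^i)=(\fp-\fp')\delta_t>0$. In both cases \eqref{gs} holds.

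{\it Step 2.} Equip the product space with the augmented filtration generated by both extensions. If $\beta'$ is bounded and $\bar\cF'_t$-measurable, then $\bar\E'[\beta'|\cF]$ is $\cF_t$-measurable. So $G^i$, and likewise $G'^i$, remains a uniformly integrable martingale in this filtration.

Let $\varphi:\mathbb R\to[0,1]$ be nondecreasing, of class $C^1$, and zero on $(-\infty,0]$. Put $\psi:=\varphi(\lambda'^i-\lambda^i)$. Both $\lambda^i$ and $\lambda'^i$ are nonincreasing, so $\psi$ has bounded variation, and $d\psi=\alpha\,(d\lambda'^i-d\lambda^i)$ for a bounded $\alpha\ge0$. By complementary slackness, $v^id\lambda^i=v'^id\lambda'^i=0$. Therefore
\[
\int(v^i-v'^i)\,d\psi=\int\alpha v^i\,d\lambda'^i+\int\alpha v'^i\,d\lambda^i\le0.
\]
We have $\widetilde\E\int_0^T(z^i-z'^i)d\kappa=x^i-x^i=0$, and $\psi_{0-}$ is constant. So Fubini's theorem, optional projection, and \eqref{regid} give
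\[
\widetilde\E\int_0^T\psi\,(z^i-z'^i)\,d\kappa=\widetilde\E\int_{[0,T)}(v^i-v'^i)\,d\psi\le0.
\]
Let $\varphi\to1_{(0,\infty)}$ and sum over $i$. By \eqref{gs}, the set $\{i:\lambda^i<\lambda'^i\}$ is empty almost everywhere. The claim follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Under either condition, the class of equilibria in question is nonempty by Theorem \ref{thm:main}. Under (sub), it contains every regular equilibrium on the original basis, since there $\zeta^i$ is constant by the representation property of $M$.

Apply Lemma \ref{lem:mon} or \ref{lem:sub} to two copies of one equilibrium in the class. For $\kappa$-almost every $t$, the variable $\lambda_t$ is $\cF$-measurable up to a null set, and hence $\cF_t$-measurable by \eqref{imm}. By right-continuity, $\lambda$ is $\FF$-adapted. The same lemmas show that it is common to the whole class.

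Both properties pass to $\pi$, $c^i$, and $z^i$ by \eqref{static}, and to $v^i$ by \eqref{regid}. With $\bar v:=\sum_iv^i$, they then pass to
\[
B=\exp\Big(-\int_0^\cdot\frac{\pi\delta}{\bar v}\,d\kappa\Big),\qquad\hZ=\frac{\bar v}{B},
\]
and to $P$, $V^i$, and $X^i$.

By Lemmas \ref{lem:reg} and \ref{lem:rep}, $\hZ=1+\int\gamma\,dM$ and $\hZ X^i=\int\alpha^i\,dM$ with $\FF$-predictable integrands. As $\hZ S$ is a local martingale, $\theta=-\gamma/\hZ_-$. So $S$ is also $\FF$-adapted and common to the class. Define
\[
\phi^{i,l}:=\frac{\alpha^{i,l}-X^i_-\gamma^l}{\hZ_-+\epsilon_l\gamma^l},
\]
where $\epsilon_l=0$ if $M^l$ is Brownian and $\epsilon_l=1$ otherwise. In the second case $\phi^{i,l}$ is the size of the jump of $X^i$ at a jump of $M^l$, so it is bounded almost everywhere. By It\^o's formula, $X^i-\int\phi^i\,dS$ is continuous and of finite variation. It is a local martingale under the density $\hZ$, so it vanishes. Also, $\sum_i\phi^i=0$ because $\sum_iX^i=0$.

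Thus $(\phi^i,c^i)$ is admissible in the market $(P,S,0)$ on the original basis. Every pair that is admissible there is admissible on the extension, so $(\phi^i,c^i)$ is optimal. This is the required classical equilibrium.
\end{proof}

We close with two families of economies that satisfy (mon) with $a_i=1$. In both, the filtration and the horizon are arbitrary, and the incomes may depend on the whole history of traded and untraded shocks. As $\mathcal C$ is convex, it suffices to show that the quadratic form of the Jacobian of $\fz$ is negative definite on $\mathcal C$.

\begin{Example}
Let $I=2$, $U_i=\log$, $e^1+e^2+\delta=1$, and $\ue\le e^i\le\bar e$ with
\[
\bar e<2\ue(1-\ue).
\]
For instance, each income may move freely between $25\%$ and $37\%$ of output. Here $\Gamma=(1-\ue)/\ue$ and $\fz^i=1/\ell^i-e^i(1/\ell^1+1/\ell^2)$. In the direction $(\ell^1w_1,\ell^2w_2)$, the quadratic form equals $(\alpha\cdot w)(\beta\cdot w)-|w|^2$, where $\alpha_i=e^i\ell^i$ and $\beta_i=1/\ell^i$. For $|w|=1$,
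\[
(\alpha\cdot w)(\beta\cdot w)\le\frac{|\alpha||\beta|+\alpha\cdot\beta}{2}\le\frac{\bar e}{2}\Big(\Gamma+\frac1\Gamma+2\Big)=\frac{\bar e}{2\ue(1-\ue)}<1.
\]
\end{Example}

\begin{Example}
Let $I$ be arbitrary, and let all agents have the same deterministic $C^2$ utility $u$ with $u''<0$. Then there is $\varepsilon_0>0$, depending only on $u$ and $I$, such that (mon) holds whenever
\[
|e^i-1|\le\varepsilon,\qquad\varepsilon^2/\varepsilon_0\le\delta\le\varepsilon,\qquad 0<\varepsilon\le\varepsilon_0.
\]
Indeed, $\Gamma=1+O(\varepsilon)$ by \eqref{Gamma}, so $\fc^i=1+O(\varepsilon)$ on $\mathcal C$. Put $Y_i:=u'(\fc^i)$, $\tau_i:=-u'(\fc^i)/u''(\fc^i)$, and $n_i:=\fc^i-e^i=O(\varepsilon)$. In a given direction, let $p$ and $m_i$ be the derivatives of $\log\fp$ and $\log Y_i$. They do not all vanish, since $m_i-p$ is the derivative of $\log\ell^i$. Market clearing gives $\sum_i\tau_im_i=0$, and the quadratic form equals
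\[
-\sum_iY_i\tau_im_i^2-p^2\sum_iY_in_i+p\sum_im_i\big(Y_in_i+(Y_i-u'(1))\tau_i\big).
\]
As $\sum_iY_in_i=u'(1)\delta+O(\varepsilon^2)$, this is at most
\[
-C^{-1}|m|^2-(u'(1)\delta-C\varepsilon^2)p^2+C\varepsilon|p||m|,
\]
which is negative if $\varepsilon_0$ is small.
\end{Example}

\end{document}
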